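\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\sm}{\setminus}
\let\sub=\subseteq
\let\es=\emptyset

\title{On the spanning trees of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every $2k$-edge-connected locally finite graph has $k$ edge-disjoint topological spanning trees that pass through none of countably many prescribed ends. If the graph has only countably many ends, these are ordinary, end-faithful spanning trees, so the bound of Tutte and Nash-Williams holds without loss. For such graphs we deduce both of Georgakopoulos's conjectures on Hamilton circles in line graphs.
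\end{abstract}

\section{Introduction}

The cycle space of a finite graph can be read off any spanning tree, and much of what is known about it comes from having several such trees. By the theorem of Tutte~\cite{Tutte} and Nash-Williams~\cite{NW}, a finite $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Two trees already have a striking consequence~\cite{Jaeger}: the fundamental circuits of one, summed over the edges of the other, form a connected spanning element of the cycle space. The graph thus has a closed walk that visits every vertex and repeats no edge, and this walk yields a Hamilton cycle of its line graph. This is how one shows that the line graphs of 4-edge-connected graphs~\cite{Reflections}, and all 7-connected line graphs~\cite{Zhan}, are hamiltonian.

For a locally finite graph $G$, the first link in this chain breaks. Oxley~\cite{Oxley} showed that the partition condition of Tutte and Nash-Williams no longer suffices for a tree-packing. Aharoni and Thomassen~\cite{AT} showed that no finite connectivity forces even two edge-disjoint spanning trees. The accepted remedy, which goes back to Tutte~\cite{Tutte} and is presented in~\cite[Ch.~8]{Book}, is to work in the Freudenthal compactification~$|G|$ and to settle for \emph{topological} spanning trees. These may be disconnected as graphs, and hang together only through the ends of~$G$.

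The theory of the topological cycle space~$\C(G)$, however, is often in need of trees that are connected in both senses. When Diestel and Spr\"ussel~\cite{DS} compare $\C(G)$ with the singular homology of~$|G|$, they describe loops by their traces on the chords of an ordinary spanning tree whose closure contains no circle. Such trees are called \emph{end-faithful}; their fundamental circuits are finite and generate~$\C(G)$. Diestel and Spr\"ussel also prove that every element of $\C(G)$ is realized by a single loop. That loop may return to the same edges and ends many times. For hamiltonicity we need a loop that does not, and a packing of topological spanning trees gives no control over how often the ends are visited.

Georgakopoulos~\cite{Agelos} nevertheless conjectured that the last link of the chain survives, in both its forms: that the line graph of every 4-edge-connected locally finite graph has a Hamilton circle, and that so does every 7-connected locally finite line graph; see also~\cite{Survey}. Brewster and Funk~\cite{BF} proved the first of these for 6-edge-connected graphs with finitely many ends, all thin. The strongest published result known to us is due to Lehner~\cite{Lehner}. He showed that a $2k$-edge-connected locally finite graph with countably many ends has $k-1$ edge-disjoint end-faithful spanning trees, and deduced the conjecture for 6-edge-connected graphs with countably many ends.

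Our first result says that the trees of a topological packing can be kept away from any countable set of ends, at no cost in connectivity:

\begin{theorem}\label{main}
Let $G$ be a $2k$-edge-connected locally finite graph, and let $\Psi$ be a countable set of its ends. Then $|G|$ contains $k$ edge-disjoint topological spanning trees none of which passes through an end in~$\Psi$. If $G$ has only countably many ends, then $G$ has $k$ edge-disjoint end-faithful spanning trees.
\end{theorem}

For $k\ge2$ the bound of $2k$ is optimal already for finite graphs, and by the Aharoni--Thomassen example the word `countable' cannot be dropped. We shall prove a more general statement, Theorem~\ref{general}, in which the edge-connectivity is replaced with a condition on weighted cuts. Under that condition, the partition condition of Tutte and Nash-Williams is once more sufficient.

Our second aim is to restore the rest of the chain. Theorem~\ref{general} is flexible enough to give both conjectures, with the conjectured constants, whenever there are countably many ends:

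\begin{theorem}\label{line}
Let $G$ be an infinite connected locally finite graph with countably many ends. If $G$ is 4-edge-connected, or if its line graph $L(G)$ is 7-connected, then $L(G)$ has a Hamilton circle.
\end{theorem}

The proof of the packing theorem has three parts. In Section~\ref{solidsec} we show that every end has small neighbourhoods that carry $k$ trees of their own. This lets us fix the trees outside such a neighbourhood and forget about it until later. In Section~\ref{pastsec}, the heart of the paper, we show that inside such a neighbourhood one given path of one given tree can always be led past the end. Section~\ref{proofsec} repeats this step countably often. Theorem~\ref{line} follows in Section~\ref{linesec}.

We do not prove Georgakopoulos's conjectures for graphs with uncountably many ends. In Section~\ref{uncountable} we show that they cannot be reached in the same way: such a graph need not have any connected spanning subgraph in its cycle space, however large its edge-connectivity.

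\section{Terminology and basic facts}\label{terms}

Our terminology is that of~\cite{Book}. Graphs may have parallel edges, but no loops. Throughout, $k\ge1$ is an integer and $G=(V,E)$ is an infinite, connected, locally finite graph with end space~$\Omega$. A \emph{circle} is a homeomorphic image of $S^1$ in~$|G|$, and a \emph{Hamilton circle} is one that contains every vertex. The \emph{topological cycle space} $\C(G)$, taken over~${\mathbb F}_2$, consists of the sets of edges that meet every finite cut evenly~\cite{CyclesI}.

For $X\sub V$ we write $\delta(X)$ for the set of edges between $X$ and~$V\sm X$. A~\emph{region} is a non-empty set $X\sub V$ for which $\delta(X)$ is finite. Finite non-empty sets are regions, and so are all non-empty Boolean combinations of regions. An end \emph{lives in} a region if its rays have tails there. Every infinite region has an end living in it, and the sets of ends living in the various regions form a basis of the compact space~$\Omega$.

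By a \emph{partition} of a region $W$ we always mean a partition into finitely many regions. Given such a partition~$\cP$, we obtain the finite graph $W/\cP$ from $G[W]$ by identifying each class to a vertex and deleting the edges inside the classes. A \emph{packing} of a finite graph is a sequence of $k$ edge-disjoint spanning trees.

\begin{theorem}[\cite{Tutte,NW}]\label{TNW}
A finite graph has a packing if and only if every partition of its vertex set, into $p$ classes say, has at least $k(p-1)$ edges between different classes.
\end{theorem}

A \emph{topological spanning tree} of $G$ is the closure in $|G|$ of a spanning subgraph, provided this closure is arc-connected and contains no circle. Any two vertices are then joined in it by a unique arc. The tree \emph{passes through} an end if this end lies on one of those arcs. We shall use the following standard facts; see~\cite[Ch.~8]{Book} and~\cite{TST}.

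\begin{lemma}\label{arcs}
The closure of a spanning subgraph of $G$ is arc-connected if and only if the subgraph has an edge in every non-empty finite cut. Every arc between the two sides of a finite cut contains an edge of that cut. An arc between two vertices is the closure of the union of its edges, and it is a finite path unless it contains an end.
\end{lemma}

A spanning tree of $G$ is \emph{end-faithful} if every end of $G$ contains exactly one of its rays starting at a fixed root. By the star-comb lemma, this is the case if and only if all its fundamental cuts are finite.

A \emph{topological Euler tour} is a continuous map $S^1\to|G|$ that visits every inner point of an edge exactly once. The existence part of the next theorem is due to Diestel and K\"uhn, and the statement about ends to Georgakopoulos.

\begin{theorem}[\cite{CyclesI,Agelos}]\label{euler}
If all the finite cuts of a connected locally finite graph are even, then it has a topological Euler tour that visits every end exactly once.
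\end{theorem}

In a directed graph, an arc \emph{leaves} a set $X$ of vertices if its tail lies in $X$ and its head does not; it \emph{enters} $X$ if the reverse is true. The number of leaving arcs is a submodular function of~$X$. The \emph{descendants} of a vertex $v$ are the vertices that can be reached from $v$ by a finite directed path, including $v$ itself. Its \emph{ancestors} are those from which $v$ can be so reached.

\section{Solid regions}\label{solidsec}

Call a region $W$ \emph{solid} if $W/\cP$ has at least $k(|\cP|-1)$ edges for every partition $\cP$ of~$W$. By Theorem~\ref{TNW}, this says that every such graph $W/\cP$ has a packing. Single vertices are solid. Every solid region induces a connected subgraph, since the components of a region are again regions.

A \emph{weighting} of $G$ assigns to each of the two orientations of every edge a positive multiple of~$1/N$, for some fixed integer~$N$, in such a way that these two numbers add up to~1. The \emph{weight} $w(X)$ of a region $X$ is the sum of the weights of the edges in~$\delta(X)$, each oriented away from~$X$. Here is the general form of our packing theorem.

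\begin{theorem}\label{general}
Assume that $V$ is solid, and that there are a weighting of $G$ and a finite set $S\sub V$ such that every region $X\sub V\sm S$ has weight at least~$k$. Then, for every countable $\Psi\sub\Omega$, there are $k$ edge-disjoint topological spanning trees of $G$ none of which passes through an end in~$\Psi$. If $\Omega$ is countable, then $G$ has $k$ edge-disjoint end-faithful spanning trees.
\end{theorem}

Theorem~\ref{main} follows at once. Indeed, if $G$ is $2k$-edge-connected, give every oriented edge the weight~$1/2$, and let $S$ consist of a single vertex. Every region other than $V$ then has weight at least~$k$, and a partition of $V$ into $p\ge2$ classes has at least $kp$ edges between its classes.%
\footnote{Solidity of $V$ alone is not enough, as Oxley~\cite{Oxley} showed. For $k=2$, take two disjoint rays with all their edges doubled, and join them by infinitely many disjoint paths of length~2. This graph has one end, and its vertex set is solid. But every spanning tree contains one of those paths, whose middle vertex is then out of reach for a second tree.}

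From now until the end of Section~\ref{proofsec}, we assume that $G$ satisfies the premise of Theorem~\ref{general}, with the weighting $w$, the integer $N$ and the set $S$ fixed.

Solid regions play the role that subgraphs with two disjoint spanning trees play in Catlin's reduction method~\cite{Catlin}. Like those, they can be merged.

\begin{lemma}\label{union}
If two solid regions intersect, their union is solid.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be these regions. Consider a partition of $A\cup B$ into $p$ classes, of which $q$ meet~$A$. At least $k(q-1)$ edges of $G[A]$ join different classes. Now merge these $q$ classes into one. Each of the resulting $p-q+1$ classes meets~$B$, so at least $k(p-q)$ edges of $G[B]$ run between them. None of these was counted before.
\end{proof}

We find solid regions by taking minimum cuts around an end. Such cuts have been used in a similar way by Thomassen~\cite{Orient}.

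\begin{lemma}\label{small}
Let $X$ be a region.
\begin{enumerate}[\rm (i)]
\item Every end living in $X$ lives in a solid region $W\sub X$.
\item $X$ has a partition into solid regions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega$ live in~$X$. Among the regions $W\sub X\sm S$ in which $\omega$ lives, choose one of minimum weight. This is possible because all weights are non-negative multiples of~$1/N$. Consider a partition $W_0,\dots,W_{p-1}$ of~$W$, with $\omega$ living in~$W_0$. An edge between two classes contributes exactly~1 to $\sum_i w(W_i)$, and the edges in $\delta(W)$ together contribute~$w(W)$. The number of edges between the classes is therefore
$$\big(w(W_0)-w(W)\big)+\sum_{i\ge1}w(W_i)\ \ge\ k(p-1)\,.$$

(ii) By (i) and compactness, there are finitely many solid regions in $X$ such that every end living in $X$ lives in one of them. They cover all but finitely many vertices of~$X$. By Lemma~\ref{union} we may assume that they are disjoint. We add the remaining vertices as singleton classes.
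\end{proof}

\section{Leading a tree past an end}\label{pastsec}

Our aim in this section is to prove the following lemma.

\begin{lemma}\label{past}
Let $W$ be a solid region, let $\omega$ be an end living in~$W$, and let $a,b\in W$. Then $W$ has a partition $\cQ$ into solid regions such that $W/\cQ$ has a packing in whose first tree the path between the classes of $a$ and $b$ avoids the class in which $\omega$ lives.
\end{lemma}

Let us describe the idea informally first. If we direct the $k$ trees of a packing towards~$\omega$, we obtain an orientation in which every set away from $\omega$ has $k$ ways out. It turns out that we may then forget the trees and keep only the orientation. As long as $a$ and $b$ have a common descendant, new trees can be chosen so that the paths from $a$ and $b$ in the first tree meet before they reach~$\omega$. To create a common descendant, we let the set of descendants of $a$ grow by reversing arcs that enter it. The tail of such an arc has to be compensated for its loss, and this is not always possible. But a count will show that it fails for only boundedly many arcs at a time. Since there are arbitrarily many disjoint paths from the descendants of $a$ to those of~$b$, we can always advance along one of them.

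We begin with the step from orientations back to trees. It can be derived from the theorem of Kamiyama, Katoh and Takizawa~\cite{KKT} on disjoint in-trees. The direct proof below is Lov\'asz's proof~\cite{Lovasz} of Edmonds's branching theorem, with a little care about the order in which the arcs are chosen.

\begin{lemma}\label{trunk}
Let $D$ be a finite directed graph with a vertex $r$ such that every non-empty set of vertices of $D-r$ is left by at least $k$ arcs of~$D$. Let $cr$ be an arc. Then the underlying graph of $D$ has a packing $(T_1,\dots,T_k)$ such that all the ancestors of $c$ in $D-r$ lie in the same component of~$T_1-r$.
\end{lemma}

\begin{proof}
Starting with the arc~$cr$, we grow a tree $F$ by adding arcs that enter~$V(F)$, one at a time. We shall maintain that
\begin{equation}\label{inv}
\text{\em every non-empty $X\sub V(D-r)$ is left by at least $k-1$ arcs not in~$F$.}
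\end{equation}
Call such a set $X$ \emph{critical} if equality holds. An arc can be added to $F$ without violating~\eqref{inv} unless it leaves a critical set. Hence if all critical sets are contained in~$V(F)$, any arc entering $V(F)$ may be added.

Otherwise, let $X$ be a minimal critical set not contained in~$V(F)$. At least $k$ arcs leave $X\sm V(F)$, and none of them lies in~$F$. As only $k-1$ of them can leave~$X$, there is an arc $uv$ from $X\sm V(F)$ to $X\cap V(F)$. Note that $v\ne r$. Suppose that $uv$ leaves a critical set~$Y$. Then $u\in X\cap Y$, so $X\cap Y$ is critical by submodularity and~\eqref{inv}. As $v\notin Y$, this contradicts the minimality of~$X$. So $uv$ may be added.

In either case, if some arc joins $V(D)\sm V(F)$ to $V(F)\sm\{r\}$, then some such arc may be added. We add arcs of this kind for as long as there are any. At that point $F-r$ is connected, and it contains all the ancestors of $c$ in~$D-r$. We then continue until $F$ is a spanning tree~$T_1$. By~\eqref{inv} and induction on~$k$, the remaining arcs contain $k-1$ further edge-disjoint spanning trees.
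\end{proof}

Now let $\Gamma$ be a connected locally finite graph with exactly one end. Call an orientation of $\Gamma$ \emph{admissible} if every finite non-empty set of vertices is left by at least $k$ arcs. Call such a set \emph{tight} if it is left by exactly $k$ arcs. By submodularity, the union of two intersecting tight sets is tight. Finally, call a finite set of vertices \emph{exhausted} if no arc enters it and it is a union of tight sets. An exhausted set is then also a disjoint union of tight sets, and every finite union of exhausted sets is exhausted.

\begin{lemma}\label{descendant}
Assume that $\Gamma$ has an admissible orientation, and that there is an integer $\Delta$ such that, in every admissible orientation, every exhausted set is left by at most $\Delta$ arcs. Then any two vertices $a,b$ of $\Gamma$ have a common descendant in some admissible orientation.
\end{lemma}

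\begin{proof}
Consider an admissible orientation in which the set $A$ of descendants of $a$ and the set $B$ of descendants of $b$ are disjoint. No arc leaves $A$ or~$B$, so both sets are infinite.

Let $uv$ be an arc entering~$A$, and let $Z_u$ be the set of ancestors of~$u$. No arc enters~$Z_u$. Moreover, $Z_u$ avoids $A$ because $u\notin A$, and it avoids $B$ because $v\notin B$. Call the arc $uv$ \emph{reversible} if we can obtain another admissible orientation by reversing $uv$ together with some arcs whose tails lie in~$Z_u$. Such a reversal affects no arc with its tail in $A\cup B$. So $a$ and $b$ keep all their descendants, and $a$ gains the new descendant~$u$.

We claim that
\begin{equation}\label{stuck}
\text{\em if $uv$ is not reversible, then $Z_u$ is exhausted.}
\end{equation}
Suppose first that $Z_u$ is infinite. By K\"onig's infinity lemma, there is a ray that starts at~$v$, continues with~$u$, then stays in~$Z_u$, and has all its edges directed towards~$v$. This directed path enters every finite set at least as often as it leaves it. Reversing it therefore preserves admissibility, and $uv$ is reversible.

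So $Z_u$ is finite. Given $y\in Z_u$, let $P$ be a directed path from $y$ to $v$ that ends with the arc~$uv$. If we reverse~$P$, the number of leaving arcs drops by one for the sets that contain $y$ but not~$v$, and it drops for no other set. As $uv$ is not reversible, there is thus a tight set $X$ with $y\in X$ and $v\notin X$. Then $P$ contains an arc that leaves~$X$, and the tail of this arc lies in~$Z_u$. If $X\sm Z_u$ were non-empty, it would be left by at least $k$ arcs. None of these enters~$Z_u$, so they would all leave~$X$, giving $k+1$ arcs that leave~$X$. Hence $X\sub Z_u$. Thus $Z_u$ is a union of tight sets, which proves~\eqref{stuck}.

Given finitely many arcs $uv$ that enter $A$ and are not reversible, the union of their sets $Z_u$ is exhausted by~\eqref{stuck}. It avoids~$A$, so each of the given arcs leaves it. Therefore
\begin{equation}\label{few}
\text{\em all but at most $\Delta$ of the arcs entering $A$ are reversible.}
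\end{equation}

Since $\Gamma$ has only one end, and $A$ and $B$ are infinite, $\Gamma$ contains $\Delta+1$ disjoint undirected paths from $A$ to~$B$. We fix these paths, and then change the orientation step by step, always writing $A$ and $B$ for the current sets of descendants. As long as $A\cap B=\es$, each of our paths has a last vertex in~$A$, and the edge following this vertex is an arc entering~$A$. By~\eqref{few}, one of these $\Delta+1$ arcs is reversible. Reversing it moves the last vertex in $A$ forward on its path, while neither $A$ nor $B$ loses any vertex. After finitely many steps, therefore, $A$ meets~$B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{past}]
We first reduce to a graph with one end. Let $S_1\sub S_2\sub\dots$ be finite sets with union~$V$, such that $S_1$ contains $a$, $b$ and the endvertices of all the edges in~$\delta(W)$. Let $X_n$ be the vertex set of the component of $G-S_n$ in which $\omega$ lives, and put $X_0:=W$. Then $X_0\supseteq X_1\supseteq\dots$ are connected regions with empty intersection. By Lemma~\ref{small}(ii), we can partition every non-empty difference $X_n\sm X_{n+1}$ into solid regions, which we call \emph{cells}. Let $\Gamma$ be obtained from $G[W]$ by contracting every cell to a vertex. We identify sets of vertices of $\Gamma$ with the unions of the corresponding cells. The graph $\Gamma$ is connected and locally finite. It has exactly one end, because every $X_n$ is connected and contains all but finitely many cells.

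Let us check the two assumptions of Lemma~\ref{descendant}. For every $n\ge1$, the finite graph obtained from $\Gamma$ by contracting $X_n$ has a packing, since $W$ is solid. Direct its trees towards~$X_n$, and all the other edges of $\Gamma$ arbitrarily. Then every non-empty set of cells outside $X_n$ is left by at least $k$ arcs. By compactness, $\Gamma$ has an admissible orientation.

Next, consider any admissible orientation and an exhausted set~$Z$, the disjoint union of the tight sets $Z_1,\dots,Z_p$. Let $m$ be the number of arcs between different sets~$Z_i$, and let $\ell$ be the number of arcs leaving~$Z$. Tightness gives
$$m+\ell=kp\,.$$
Each $Z_i$ is a region of~$G$, and at most $|S|$ of them meet~$S$. As no arc enters~$Z$, the edges of $G$ in $\delta(Z)$ are the $\ell$ arcs leaving~$Z$ together with some edges from~$\delta(W)$. No oriented edge weighs more than $1-1/N$, so
$$k\,(p-|S|)\ \le\ \sum_{i=1}^p w(Z_i)\ \le\ m+\Big(1-\frac1N\Big)\ell+|\delta(W)|\,.$$
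Comparing the two displays, we obtain $\ell\le N\big(k|S|+|\delta(W)|\big)=:\Delta$.

By Lemma~\ref{descendant}, $\Gamma$ has an admissible orientation with directed paths from the cells of $a$ and $b$ to some common cell~$c_0$. Choose $n$ so large that $X_n$ avoids these two paths. By Lemma~\ref{small}(i), $\omega$ lives in a solid region $R'\sub X_n$. This contains $X_j$ for all large~$j$, since $X_j$ is connected, meets~$R'$, and for large $j$ contains no endvertex of an edge in~$\delta(R')$. Let $R$ be the union of all the cells that meet~$R'$. Only finitely many of these are not contained in~$R'$, so $R$ is solid by Lemma~\ref{union}. Moreover, $R\sub X_n$.

Let $\cQ$ consist of $R$ and the finitely many cells outside it. Our orientation makes $W/\cQ$ into a directed graph $D$ that satisfies the premise of Lemma~\ref{trunk} with $r=R$. In particular, $D$ contains a directed path from $c_0$ to~$r$. Let $cr$ be its last arc. The cells of $a$ and $b$ are both ancestors of $c$ in $D-r$. Lemma~\ref{trunk} therefore provides a packing of $W/\cQ$ in whose first tree the path between these cells avoids~$R$, the class in which $\omega$ lives.
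\end{proof}

\section{Packing the trees}\label{proofsec}

We are now ready to prove Theorem~\ref{general}.

\begin{proof}[Proof of Theorem~\ref{general}]
We construct partitions $\cP_0,\cP_1,\dots$ of $V$ into solid regions, together with packings $(T_1^n,\dots,T_k^n)$ of the graphs~$V/\cP_n$. We start with $\cP_0=\{V\}$. In each step we replace one class $W\in\cP_n$ with a partition $\cQ$ of $W$ into solid regions. We then choose a packing of~$W/\cQ$, and add its $i$th tree to~$T_i^n$ for every~$i$. This clearly yields a packing of $V/\cP_{n+1}$. The steps serve to carry out the following countably many tasks, which we list in a single sequence.

For every vertex~$v$, there is the task of making $\{v\}$ a class. If the class $W$ containing $v$ has other elements, we apply Lemma~\ref{small}(ii) to $W\sm\{v\}$ and add the class $\{v\}$ to obtain~$\cQ$. Since $W$ is solid, $W/\cQ$ has a packing.

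For every $i\le k$, every $\omega\in\Psi$ and all $a,b\in V$, there is the task of ensuring that the path in $T_i^n$ between the classes of $a$ and $b$ avoids the class $W$ in which $\omega$ lives. If it does not yet avoid~$W$, let $a'\in W$ be the endvertex of the edge by which it enters~$W$, or put $a':=a$ if $a\in W$. Define $b'\in W$ similarly from the other direction. Applying Lemma~\ref{past} to $W$, $\omega$, $a'$ and~$b'$, with the trees renumbered so that the $i$th comes first, completes the task. Once this path avoids a class, it avoids all the subclasses of that class at all later stages.

Put $F_i:=\bigcup_n E(T_i^n)$. These sets are disjoint. Let us show that the closure $\overline T_i$ of the graph $(V,F_i)$ is a topological spanning tree. Given a non-empty finite cut of~$G$, choose $n$ so large that all the endvertices of its edges are singleton classes of~$\cP_n$. Since classes are connected, every class then lies on one side of the cut, so $T_i^n$ has an edge in the cut. By Lemma~\ref{arcs}, $\overline T_i$ is arc-connected.

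Every edge $e\in F_i$ lies in some~$T_i^n$. Its fundamental cut there is a finite cut $D_e$ of~$G$, which does not change as $n$ grows and which meets $F_i$ only in~$e$. By Lemma~\ref{arcs}, $e$ lies on no circle in~$\overline T_i$. As every circle contains an edge, $\overline T_i$ is a topological spanning tree.

For the same reason, an edge $e$ can lie on the $a$--$b$ arc in $\overline T_i$ only if $D_e$ separates $a$ from~$b$. In that case $e$ lies on the path in $T_i^n$ between the classes of $a$ and~$b$, for all large~$n$. Now let $\omega\in\Psi$. From some stage on, these paths avoid a fixed region in which $\omega$ lives. So the arc has no edge inside this region, and hence does not contain~$\omega$. This proves the first assertion.

If $\Omega$ is countable, take $\Psi=\Omega$. Then all the arcs between vertices in $\overline T_i$ are finite paths, so $(V,F_i)$ is an ordinary spanning tree. Its fundamental cuts are the finite cuts~$D_e$. It is therefore end-faithful.
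\end{proof}

We remark that Theorem~\ref{general} also says something about the typical end of a graph with uncountably many. If we choose $\Psi$ dense in~$\Omega$, each of the countably many arcs between two vertices in one of our trees meets $\Omega$ in a closed, nowhere dense set. The ends through which these trees pass thus form a meagre subset of~$\Omega$.

\section{Hamilton circles in line graphs}\label{linesec}

With two end-faithful trees at hand, the finite argument from the introduction goes through much as in~\cite{BF,Lehner}. Its first half produces an element of the cycle space that is realized by a loop of the simplest possible kind.

\begin{lemma}\label{loop}
If $G$ has two edge-disjoint end-faithful spanning trees, then it has a connected spanning subgraph $H$ with $E(H)\in\C(G)$. Moreover, there is a loop in $|G|$ that traverses every edge of $H$ exactly once, traverses no other edge, and visits every end of $G$ exactly once.
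\end{lemma}

\begin{proof}
Let $T_1$ and $T_2$ be the two trees. For $e\in E(T_1)$, let $C_e$ be the fundamental circuit of $e$ with respect to~$T_2$. Every edge lies in only finitely many of these circuits, since the fundamental cuts of $T_2$ are finite. Their sum is therefore well defined. It meets every finite cut evenly, and it contains~$E(T_1)$. Let $H$ be the spanning subgraph with this edge set.

Suppose that only finitely many edges of $H$ lie in some cut $\delta(X)$ of~$G$. Every edge in $\delta(X)$ lies in the fundamental cut, with respect to~$T_1$, of one of the finitely many edges in $\delta(X)\cap E(T_1)$. So $\delta(X)$ is finite. Thus, $H$ and $G$ have the same regions. It follows that all the finite cuts of $H$ are even, and that the inclusion $H\sub G$ extends to an embedding of $|H|$ in $|G|$ that is bijective on ends. Now apply Theorem~\ref{euler} to~$H$.
\end{proof}

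By Theorem~\ref{main}, this gives an infinite version of Jaeger's theorem:

\begin{corollary}\label{jaeger}
If $G$ is 4-edge-connected and has countably many ends, then $|G|$ contains a loop that visits every vertex, traverses no edge twice, and visits every end exactly once. The edges it traverses form a connected spanning subgraph of~$G$.\qed
\end{corollary}

Here is the second half of the argument.

\begin{lemma}\label{convert}
Assume that some loop $\sigma$ in $|G|$ traverses every edge either exactly once or not at all, visits an endvertex of every edge, and visits every end exactly once. Then $L(G)$ has a Hamilton circle.
\end{lemma}

\begin{proof}
For every region $X$ of $G$ that spans an edge, the edges of $G[X]$ form a region of~$L(G)$. This identifies the ends of $G$ with those of~$L(G)$, and these regions define neighbourhood bases of the ends in~$|L(G)|$.

Assign every edge that $\sigma$ does not traverse to one visit of $\sigma$ to one of its endvertices. Consider any visit of $\sigma$ to a vertex, arriving by the edge $e$ and leaving by the edge~$f$, say. Let $g_1,\dots,g_j$ be the edges assigned to this visit. We replace the segment of $\sigma$ between the midpoints of $e$ and $f$ with the path $e\,g_1\dots g_j\,f$ in~$L(G)$. Doing this for all visits, and keeping the values of $\sigma$ at the points it maps to ends, we obtain a map $S^1\to|L(G)|$. It is continuous at those points because $\sigma$ is: visits to vertices far inside a region $X$ are replaced with paths whose vertices are edges of~$G[X]$. The new loop visits every vertex and every end of $L(G)$ exactly once. So it is injective, and its image is a Hamilton circle.
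\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
If $G$ is 4-edge-connected, the assertion follows from Corollary~\ref{jaeger} and Lemma~\ref{convert}.

Now assume that $L(G)$ is 7-connected. Then every cut of $G$ with an edge on either side has at least 7 edges. In particular, no two vertices of degree at most~2 are adjacent. Following Zhan~\cite{Zhan}, we pass to the \emph{core} $G_0$ of~$G$: of the vertices of degree at most~2, we delete those with only one neighbour and suppress the others. The graph $G_0$ is connected and locally finite, it has the same ends as~$G$, and every edge of $G$ has an endvertex in~$G_0$.

Consider a region $X$ of $G_0$ whose complement spans an edge of~$G_0$. Add to $X$ all its deleted or suppressed neighbours in~$G$. The resulting set has as many edges leaving it in $G$ as $X$ has in~$G_0$, and its complement spans an edge of~$G$. Hence either this number of edges is at least~7, or the enlarged set spans no edge. If $X$ is connected, we thus have:
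\begin{equation}\label{core}
\begin{minipage}[c]{0.8\textwidth}\em
Either at least 7 edges of $G_0$ leave~$X$, or $X$ consists of a single vertex that has the same degree in $G_0$ as in~$G$.
\end{minipage}
\end{equation}
It follows that $G_0$ has minimum degree at least~3, and that the degrees of any two adjacent vertices of $G_0$ add up to at least~9.

We now define a weighting of~$G_0$, by the discharging rule behind Zhan's proof. An edge at a vertex of degree~3 receives the weight $2/3$ when oriented away from this vertex, and $1/3$ when oriented towards it. All other oriented edges receive the weight~$1/2$.

Let us show that every region $X$ whose complement spans an edge has weight at least~2. Since the weight of $X$ is the sum of the weights of its components, we may assume that $X$ is connected. If at least 6 edges leave~$X$, then $w(X)\ge6\cdot\frac13=2$. Otherwise, by~\eqref{core}, $X$ is a single vertex of degree 3, 4 or~5. In the first case, $w(X)=3\cdot\frac23=2$. In the other two cases this vertex has no neighbour of degree~3, so $w(X)\ge4\cdot\frac12=2$.

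In particular, if $S$ consists of two adjacent vertices of~$G_0$, then every region avoiding $S$ has weight at least~2. In a partition of $V(G_0)$ into $p$ regions, at least $p-1$ of the classes have an infinite complement, which spans an edge. The number of edges between the classes is the sum of their weights, and hence at least $2(p-1)$. So $V(G_0)$ is solid for $k=2$.

By Theorem~\ref{general}, $G_0$ has two edge-disjoint end-faithful spanning trees. The loop in $|G_0|$ provided by Lemma~\ref{loop} becomes a loop in $|G|$ when we restore the suppressed vertices. It visits all the vertices of~$G_0$, and hence an endvertex of every edge of~$G$. Lemma~\ref{convert} completes the proof.
\end{proof}

\section{Graphs with uncountably many ends}\label{uncountable}

The example of Aharoni and Thomassen~\cite{AT} shows that we cannot expect two edge-disjoint spanning trees when $\Omega$ is uncountable. One might still hope for the connected subgraph $H$ of Lemma~\ref{loop}. Their recursive method, combined with a parity argument, rules this out as well.

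\begin{theorem}\label{example}
For every $k$ there is a $k$-edge-connected locally finite graph $G$ that has no connected spanning subgraph with its edge set in~$\C(G)$.
\end{theorem}

\begin{proof}
Let $B$ be a finite $k$-edge-connected graph with $k^2+1$ \emph{special} vertices at pairwise distance at least~$k^2$; a long path with $k$-fold edges will do. We start with one copy of~$B$, of \emph{generation}~0. Having constructed the copies of generation~$n$, we do the following for every path $P$ of length $k^2$ in any one of them.

Put one new subdividing vertex on each edge of~$P$, and split these $k^2$ vertices into $k$ groups of size~$k$. Take new copies $B_0,\dots,B_k$ of~$B$, which will be of generation~$n+1$. For $j=1,\dots,k$, join each vertex of the $j$th group to $B_j$ by $k$ edges, and join $B_j$ to $B_0$ by a single edge~$f_j$. We let these joining edges end in distinct special vertices of the new copies.

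The graph $G$ obtained in the limit is locally finite. At every stage, a cut with fewer than $k$ edges cannot separate the old vertices from each other. Nor can it split a new copy, separate a subdividing vertex from its~$B_j$, separate $B_j$ from the old vertices for $j\ge1$, or separate $B_0$ from all of $B_1,\dots,B_k$. As every edge is subdivided only finitely often, $G$ is $k$-edge-connected.

Suppose that $H$ is a connected spanning subgraph of $G$ with $E(H)\in\C(G)$. Then $H$ contains a path between two special vertices of the first copy. Among the subdivided copies of $B$ which this path meets, consider one of the highest generation. Our path runs inside this copy from one special vertex to another. So it contains the subdivision of one of the paths $P$ considered above. Let $B_0,\dots,B_k$ be the copies added for this~$P$.

For $j\ge1$, let $X_j$ consist of the $j$th group of subdividing vertices, the copy~$B_j$, and everything built on $B_j$ later. Then $\delta(X_j)$ consists of $f_j$ and $2k$ edges of the subdivided path~$P$. Since $H$ contains these $2k$ edges and meets $\delta(X_j)$ evenly, it does not contain~$f_j$. But the edges $f_1,\dots,f_k$ form the cut around $B_0$ and everything built on it. So $H$ is not connected, a contradiction.
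\end{proof}

Theorem~\ref{example} does not refute Georgakopoulos's conjectures, since the edges of a loop as in Lemma~\ref{convert} need only be connected topologically. It does show that, for uncountably many ends, a proof along these lines will have to let such a loop pass through ends from one graph-theoretical component to another, while still visiting each end only once.

\begin{thebibliography}{99}

\bibitem{AT} R.~Aharoni and C.~Thomassen, Infinite, highly connected digraphs with no two arc-disjoint spanning trees, \emph{J.~Graph Theory} {\bf13} (1989), 71--74.

\bibitem{BF} R.\,C.~Brewster and D.~Funk, On the hamiltonicity of line graphs of locally finite, 6-edge-connected graphs, \emph{J.~Graph Theory} {\bf71} (2012), 182--191.

\bibitem{Catlin} P.\,A.~Catlin, A reduction method to find spanning Eulerian subgraphs, \emph{J.~Graph Theory} {\bf12} (1988), 29--44.

\bibitem{Book} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

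\bibitem{Survey} R.~Diestel, Locally finite graphs with ends: a topological approach, arXiv:0912.4213.

\bibitem{CyclesI} R.~Diestel and D.~K\"uhn, On infinite cycles~I, \emph{Combinatorica} {\bf24} (2004), 69--89.

\bibitem{TST} R.~Diestel and D.~K\"uhn, Topological paths, cycles and spanning trees in infinite graphs, \emph{Europ.\ J.~Combin.} {\bf25} (2004), 835--862.

\bibitem{DS} R.~Diestel and P.~Spr\"ussel, On the homology of locally finite graphs, arXiv:0910.5634.

\bibitem{Agelos} A.~Georgakopoulos, Infinite Hamilton cycles in squares of locally finite graphs, \emph{Adv.\ Math.} {\bf220} (2009), 670--705.

\bibitem{Jaeger} F.~Jaeger, A note on sub-Eulerian graphs, \emph{J.~Graph Theory} {\bf3} (1979), 91--93.

\bibitem{KKT} N.~Kamiyama, N.~Katoh and A.~Takizawa, Arc-disjoint in-trees in directed graphs, \emph{Combinatorica} {\bf29} (2009), 197--214.

\bibitem{Lehner} F.~Lehner, On spanning tree packings of highly edge connected graphs, \emph{J.~Combin.\ Theory Ser.~B} {\bf105} (2014), 93--126.

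\bibitem{Lovasz} L.~Lov\'asz, On two minimax theorems in graph, \emph{J.~Combin.\ Theory Ser.~B} {\bf21} (1976), 96--103.

\bibitem{NW} C.\,St.\,J.\,A.~Nash-Williams, Edge-disjoint spanning trees of finite graphs, \emph{J.~London Math.\ Soc.} {\bf36} (1961), 445--450.

\bibitem{Oxley} J.\,G.~Oxley, On a packing problem for infinite graphs and independence spaces, \emph{J.~Combin.\ Theory Ser.~B} {\bf26} (1979), 123--130.

\bibitem{Reflections} C.~Thomassen, Reflections on graph theory, \emph{J.~Graph Theory} {\bf10} (1986), 309--324.

\bibitem{Orient} C.~Thomassen, Orientations of infinite graphs with prescribed edge-connectivity, \emph{Combinatorica} {\bf36} (2016), 601--621.

\bibitem{Tutte} W.\,T.~Tutte, On the problem of decomposing a graph into $n$ connected factors, \emph{J.~London Math.\ Soc.} {\bf36} (1961), 221--230.

\bibitem{Zhan} S.~Zhan, On hamiltonian line graphs and connectivity, \emph{Discrete Math.} {\bf89} (1991), 89--95.

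\end{thebibliography}

\end{document}
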